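\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{natbib}
\usepackage{times}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem*{greatest}{Greatest Equilibrium}

\newcommand{\NP}{\textbf{NP}}
\newcommand{\coNP}{\textbf{coNP}}
\newcommand{\geqp}{\textsc{Greatest-Equilibrium}}
\newcommand{\clip}[1]{\left[#1\right]_0^1}

\begin{document}

\title{\bf Fire Sales and the Complexity of Clearing in Financial Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Banks are linked by the debts they owe each other and by the illiquid assets they hold. A bank that exceeds its leverage cap must sell assets, which lowers their prices and may push other banks to sell or to default. The standard model of this process, due to Cifuentes, Ferrucci and Shin and extended to several assets by Feinstein and El-Masri, is monotone. It therefore has a greatest equilibrium, which describes where the crisis stops. No polynomial-time algorithm or hardness result was known for computing it. We study this problem when the price of each asset falls linearly in the cash raised by selling it.

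We show that the answer depends on the number of illiquid assets per bank. If every bank holds at most one, the greatest equilibrium can be computed exactly in polynomial time. If banks may hold two, then for every positive leverage cap it is \NP-hard to tell whether a given asset keeps its full price or loses almost all of it, even when all numbers in the input come from a fixed finite set. Total payments and the number of defaults are hard to approximate, and deciding whether the equilibrium is unique is \coNP-hard. Finally, we prove unconditionally that the usual fixed-point iteration can need doubly exponentially many rounds to detect a collapse.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A financial network consists of banks and of the debt contracts between them. Each bank uses its own assets, together with what it collects from its borrowers, to repay its lenders. A bank that cannot repay everything is in default, and it divides what it has among its lenders in proportion to their claims \citep{EN01}. What one bank can pay thus depends on what the others pay, and determining all payments at once is known as \emph{clearing}.

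Losses also travel through markets. Many bank assets are illiquid, so that selling them in large quantities lowers their price. At the same time, banks value their holdings at market prices, and their debt may not exceed a given multiple of their equity. A bank that suffers a loss may therefore be forced into a \emph{fire sale}, which inflicts a loss on every holder of the same asset. \citet{CFS05} combined the two channels in a model with one illiquid asset, and \citet{FE17} gave a version with many assets. An equilibrium now consists of payments and prices that are consistent with each other.

Lower prices and payments can only cause further sales and defaults. By Tarski's theorem there is a \emph{greatest equilibrium}, in which all payments and prices are simultaneously as high as possible. It is the limit of the cascade that starts from full payments and undisturbed prices, and so it is the outcome that a stress test should report. Without fire sales, the greatest equilibrium can be found in polynomial time. With fire sales, the available method is the fictitious default algorithm of \citet{F17}, which \citet[Remark 3.8]{FE17} propose for their model. It has at most $n+1$ rounds on a network of $n$ banks. However, as \citet[Section 5]{F17} points out, each round contains a fixed-point problem whose solution may not be reached in finite time. In this work we ask whether the greatest equilibrium can be computed efficiently at all.

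\subsection{Our contribution}

We consider the model of \citet{FE17} in which banks sell in proportion to their holdings and the price of an asset falls linearly in the cash raised from it. We locate the boundary between the easy and the hard cases.

When every bank holds at most one illiquid asset, we compute the greatest equilibrium exactly by solving $O(n^2)$ linear programs (Theorem~\ref{thm:one}). The number of assets in the market is not restricted, and the network may have several equilibria.

When banks may hold two assets, it is \NP-hard to approximate a single price in the greatest equilibrium within any additive constant smaller than $1/2$ (Theorem~\ref{thm:main}). This holds for every fixed positive leverage cap, with all holdings and liabilities drawn from a fixed finite set. We derive strong inapproximability results for the total payments and the number of defaults, and we show that deciding uniqueness of the equilibrium is \coNP-hard (Theorem~\ref{thm:consequences}). We also construct networks on which the cascade leaves a price untouched for $2^{2^{\Omega(n)}}$ rounds, although that price collapses in the unique equilibrium (Theorem~\ref{thm:slow}).

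The obstacle to a reduction is monotonicity: a loss never helps any bank, so the network has no way to negate or subtract. We get around this with an accounting identity. A bank that sells two assets splits its loss $u$ into two price drops, one concave in $u$ and one convex, whose weighted sum is \emph{exactly} $u$. Using this pair, we carry out arbitrary arithmetic on tiny signals that ride on top of one large increasing loss. The large loss passes through the network unchanged, and the sign of the signal decides whether the cascade goes on.

\subsection{Related work}

The clearing problem was introduced by \citet{EN01}, and \citet{RV13} added default costs. Recently, \citet{BHH26} gave polynomial-time algorithms for both the greatest and the least clearing state under arbitrary monotone piecewise-linear payment rules with default costs. These models have no price impact.

Fire sales of a single asset are studied by \citet{CFS05}, \citet{AFM16} and \citet{CLY16}; the last of these gives a partition algorithm for the maximal equilibrium. \citet{F17} allows several assets but no leverage, that is, a cap of zero. Extending \citet{AFM16}, he shows that the equilibrium is unique if sale revenue increases with the quantity sold and the network satisfies a regularity condition. Our price impact has increasing revenue, so Theorem~\ref{thm:consequences} shows that any positive cap changes the picture. \citet{BHKLSW23} study a game of fire sales and analyze its lattice of equilibria and the convergence of best responses. Price impact that is linear in the value sold is used by \citet{GLT15}; as a function of the quantity sold, it is the hyperbolic impact considered by \citet{BF19}.

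Known hardness results for clearing a given network, such as those of \citet{SSB17} and \citet{PW20}, rely on credit default swaps, which destroy monotonicity. \citet{HK16} prove hardness in a monotone model, but for the problem of choosing a worst-case shock. To the best of our knowledge, ours is the first \NP-hardness result for the greatest equilibrium of a given network in a monotone clearing model.

Our reduction builds on three earlier ideas. \citet{EPRY20} show that the extreme fixed points of a monotone function given by a Boolean circuit are \NP-hard to compute, using a function that scans all truth assignments and stops at a satisfying one. We follow this outline, and our task is to obtain such a function from balance sheets alone. \citet{EY09} simulate arithmetic circuits by pairs of monotone circuits, and amplify a tiny difference by a nearly critical feedback loop, in their PosSLP-hardness proof for recursive Markov chains. Finally, Chebyshev polynomials were used by \citet{PS07}, following \citet{P84}, to encode satisfiability in a univariate polynomial. Lemma~\ref{lem:sat} is a variant of that reduction with an explicit gap.

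\section{Preliminaries}\label{sec:preliminaries}

A \emph{financial network} has $n$ banks and $m$ illiquid assets. Bank $i$ has cash $e_i\geq 0$, holds $h_{ik}\geq 0$ units of asset $k$, and has a \emph{leverage cap} $\lambda_i\geq 0$. It owes $l_{ij}\geq 0$ to bank $j$, where $l_{ii}=0$. We write $L_i=\sum_j l_{ij}$, and we let $\pi_{ij}=l_{ij}/L_i$ if $L_i>0$ and $\pi_{ij}=0$ otherwise.

Asset $k$ has a \emph{market depth} $d_k>0$. If $s$ units of it are sold in total, its price is
\[
q_k=\frac{d_k}{d_k+s}.
\]
Equivalently, $q_k=1-sq_k/d_k$, so the price drop is proportional to the proceeds $sq_k$. All data are rational numbers given in binary. We use the notation $x^+=\max\{x,0\}$ and $\clip{x}=\min\{1,x^+\}$.

A \emph{state} $z=(p,q)$ specifies a total payment $p_i\in[0,L_i]$ for each bank and a price $q_k\in[d_k/(d_k+\sum_i h_{ik}),1]$ for each asset. In state $z$, the \emph{portfolio value}, the \emph{shortfall} and the \emph{total assets} of bank $i$ are, respectively,
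\[
V_i=\sum_k h_{ik}q_k,\qquad S_i=L_i-e_i-\sum_j\pi_{ji}p_j,\qquad a_i=e_i+\sum_j\pi_{ji}p_j+V_i .
\]
The bank is \emph{in default} if $a_i<L_i$, and its \emph{equity} is $(a_i-L_i)^+=(V_i-S_i)^+$.

Each bank first repays debt out of its cash and its receipts. It then sells the same fraction $\theta_i$ of each of its illiquid holdings. This is the smallest fraction for which the remaining debt $S_i-\theta_iV_i$ is at most $\lambda_i$ times the equity; a bank in default sells everything. Hence, for a bank that holds some illiquid asset,
\begin{equation}\label{eq:sale}
\theta_i=\clip{\frac{S_i-\lambda_i(V_i-S_i)^+}{V_i}}=\clip{\frac{(1+\lambda_i)S_i}{V_i}-\lambda_i}.
\end{equation}
The two expressions agree when $S_i\leq V_i$, and both equal $1$ otherwise. For the remaining banks we set $\theta_i=0$. This is the proportional liquidation rule of \citet[Example 3.4]{FE17}.

The \emph{clearing map} $\Phi$ sends $z$ to the state with payments and prices
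\[
\Phi(z)_i=\min\{L_i,a_i\},\qquad \Phi(z)_k=\frac{d_k}{d_k+\sum_i\theta_ih_{ik}} .
\]
An \emph{equilibrium} is a fixed point of $\Phi$. The map $\Phi$ is continuous and nondecreasing, so there is a greatest equilibrium $z^*$ \citep[Theorem 3.2]{FE17}. It is the limit of the \emph{cascade} $\bar z,\Phi(\bar z),\Phi^2(\bar z),\dots$, where $\bar z$ is the state with full payments and all prices equal to $1$.

\begin{greatest}[\geqp]
Given a financial network, compute its greatest equilibrium $z^*$.
\end{greatest}

\noindent\textbf{An example.} Consider a bank with cap $1$ and no cash that owes $2$ and holds $4$ units of an asset of depth $1$. If it sells a fraction $\theta$, its portfolio is worth $4/(1+4\theta)$, and (\ref{eq:sale}) becomes $\theta=\clip{4\theta}$. There are two equilibria. In the greatest one nothing is sold and the debt is repaid. In the other, everything is sold at price $1/5$ and the bank defaults. If the debt is increased by any positive amount, only the second equilibrium remains.

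\section{Banks with one illiquid asset}\label{sec:one}

We start with the positive result. Here the equilibrium conditions can be made piecewise linear. The linear pieces may amplify losses, as in the example, so the solution of a linear system need not be the point at which the cascade stops. Our algorithm explores instead the region in which the cascade strictly descends.

\begin{theorem}\label{thm:one}
If every bank holds at most one illiquid asset, then $z^*$ is rational and \geqp{} can be solved exactly in polynomial time.
\end{theorem}

\begin{proof}
Let $H_k$ be the set of banks that hold asset $k$. We regard $V_i$, $S_i$ and $a_i$ as affine functions of $z$ on the whole nonnegative orthant, and we let $N_i=(1+\lambda_i)S_i-\lambda_iV_i$. By (\ref{eq:sale}), a bank $i\in H_k$ retains holdings of value
\[
R_i=(1-\theta_i)V_i=(V_i-N_i^+)^+=(V_i-N_i)^+-(-N_i)^+ .
\]
Define a map $T$ from the nonnegative orthant to itself by
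\[
T(z)_i=\min\{L_i,a_i\},\qquad T(z)_k=\frac{d_k+\sum_{i\in H_k}(V_i-N_i^+)^+}{d_k+\sum_{i\in H_k}h_{ik}} .
\]
It is continuous and nondecreasing. The equation $T(z)_k=q_k$ implies $q_k>0$, and it rearranges to $q_k(d_k+\sum_{i\in H_k}\theta_ih_{ik})=d_k$. So the fixed points of $T$ are exactly the equilibria.

Let $f_1,\dots,f_{2n}$ be the nondecreasing affine functions $a_i-L_i$ and $-N_i$. For $J\subseteq\{1,\dots,2n\}$, consider the polyhedron
\[
C_J=\{z\geq 0:\ f_j(z)\leq 0\text{ for }j\in J,\ f_j(z)\geq 0\text{ for }j\notin J\}.
\]
As $V_i-N_i=(1+\lambda_i)(a_i-L_i)$, the map $T$ agrees on $C_J$ with an affine map that we can write down from $J$. Let $U$ be the set of $z\geq 0$ such that $T(z)<z$ in every coordinate. Then $U\cap C_J$ is convex.

Call a point \emph{high} if it exceeds $z^*$ in every coordinate. We claim that a continuous path in $U$ that starts at a high point contains only high points. Otherwise, the first point $z$ on it that is not high satisfies $z\geq z^*$, with equality in some coordinate $c$. Then $T(z)_c\geq T(z^*)_c=z_c$, which contradicts $z\in U$.
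\medskip

\textbf{The algorithm.} Let $z^0$ have payments $L_i+1$ and prices $2$. This point is high and lies in $U$. Start with $J=\{j:f_j(z^0)\leq 0\}$. As long as there are an index $j\notin J$ and a point of $U\cap C_J$ at which $f_j=0$, add $j$ to $J$. Each such test is a linear program, in which we maximize a common slack, capped at $1$, for the strict inequalities. When no index can be added, output a point that minimizes the sum of the coordinates over the polyhedron
\[
P_J=\{z\in C_J:\ T(z)\leq z\}.
\]
In total we solve $O(n^2)$ linear programs, each of polynomial size.
\medskip

\textbf{Correctness.} Throughout, $U\cap C_J$ is nonempty and all its points are high. Indeed, by convexity and the claim, it suffices that it contains one high point. Initially it contains $z^0$. When $j$ is added, the point that passed the test is high and belongs to $U\cap C_{J\cup\{j\}}$.

Consider the final set $J$. Choose $y^0\in U\cap C_J$ and let $y^{t+1}=(y^t+T(y^t))/2$. If $y^t\in U$, then every point $y$ on the segment from $y^t$ to $y^{t+1}$ satisfies $T(y)\leq T(y^t)<y^{t+1}\leq y$. So these segments form a decreasing path in $U$, and all its points are high. The path converges to a fixed point of $T$ that is at least $z^*$, hence to $z^*$.

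Along the path, $f_j\leq 0$ continues to hold for $j\in J$. No $f_j$ with $j\notin J$ vanishes on the path, since the first point at which this happens would lie in $U\cap C_J$ and pass the test. The path therefore stays in the closed set $C_J$, and so $z^*\in P_J$. Finally, let $z\in P_J$. All points of the segment from $z$ to $y^0$, except possibly $z$, lie in $U\cap C_J$ and are high. Hence $z\geq z^*$, and $z^*$ is the unique optimum of the last linear program.
\end{proof}

\section{Banks with two illiquid assets}\label{sec:two}

Throughout this section we fix a rational number $\lambda>0$. All banks have cap $\lambda$ and no cash. We first show that networks can simulate a class of monotone equations (Section~\ref{sec:systems}), and then that these equations can evaluate polynomials (Section~\ref{sec:arithmetic}). The lower bounds follow in Sections~\ref{sec:hardness} and~\ref{sec:slow}.

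\subsection{From equations to networks}\label{sec:systems}

Let $\delta_1=\lambda/6$ and $\delta_2=\lambda/3$. For $\theta\in[0,1]$ and $k\in\{1,2\}$, let
\[
Q_k(\theta)=\frac{\delta_k}{\delta_k+\lambda+\theta},
\]
which is the price of an asset of depth $\delta_k$ when $\lambda+\theta$ units are sold. The proceeds from two such assets are
\begin{equation}\label{eq:g}
g(\theta)=(\lambda+\theta)\bigl(Q_1(\theta)+Q_2(\theta)\bigr)=\delta_1\bigl(1-Q_1(\theta)\bigr)+\delta_2\bigl(1-Q_2(\theta)\bigr).
\end{equation}
Since $-\delta_kQ_k'=Q_k^2$, we have $g'=Q_1^2+Q_2^2>0$. Let $w=g(1)-g(0)$, and define the increasing bijection $\Theta:[0,1]\to[0,1]$ by $g(\Theta(u))=g(0)+wu$. The two normalized price drops are
\[
\varphi_k(u)=\frac{\delta_k}{w}\bigl(Q_k(0)-Q_k(\Theta(u))\bigr),\qquad k\in\{1,2\}.
\]

\begin{lemma}\label{lem:split}
The functions $\varphi_1,\varphi_2$ are smooth and increasing on $[0,1]$. They satisfy $\varphi_1(u)+\varphi_2(u)=u$ and $\varphi_2''(u)>0$ for all $u\in[0,1]$.
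\end{lemma}

\begin{proof}
The function $\Theta$ is smooth with $\Theta'=w/g'>0$, and the identity follows from (\ref{eq:g}). By the chain rule, $\varphi_k'=Q_k^2/(Q_1^2+Q_2^2)>0$, where the right-hand side is evaluated at $\Theta(u)$. The ratio $Q_1/Q_2=\frac12\cdot\frac{\delta_2+\lambda+\theta}{\delta_1+\lambda+\theta}$ has a negative derivative in $\theta$, and so $\varphi_2'=1/(1+(Q_1/Q_2)^2)$ has a positive derivative in $u$.
\end{proof}

\begin{definition}
A \emph{monotone system} has variables $u_1,\dots,u_r\in[0,1]$ and one equation
\[
u_i=\clip{b_i(u)},\qquad\text{where}\quad b_i(u)=c_i+\sum_{j=1}^r\sum_{k=1}^2\alpha_{ijk}\,\varphi_k(u_j),
\]
for each variable. The constants $c_i$ and the weights $\alpha_{ijk}\geq 0$ are rational. The system is \emph{admissible} if $\sum_i\alpha_{ijk}\leq 3$ for all $j$ and $k$, and $b_i(1,\dots,1)\geq 0$ for all $i$.
\end{definition}

By Lemma~\ref{lem:split}, an equation may also contain linear terms $\alpha u_j$ with $\alpha\geq 0$.

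We turn an admissible system into a network as follows. There is a \emph{sink} bank with no holdings and no liabilities. For each variable $u_i$ we add two assets $A_{i1}$ and $A_{i2}$, of depths $\delta_1$ and $\delta_2$, and three banks.
\begin{itemize}
\item For $k\in\{1,2\}$, the \emph{transmitter} $t_{ik}$ holds $\lambda$ units of $A_{ik}$ and has total liabilities $\lambda$. It owes $\alpha_{jik}\delta_k/(1+\lambda)$ to the seller $s_j$, for each $j$, and the rest to the sink.
\item The \emph{seller} $s_i$ holds one unit of $A_{i1}$ and one unit of $A_{i2}$. It owes the sink
\[
L_{s_i}=\frac{1}{1+\lambda}\Bigl(g(0)+wc_i+\sum_{j,k}\alpha_{ijk}\delta_kQ_k(0)\Bigr).
\]
\end{itemize}
All these numbers are rational and nonnegative. A transmitter owes the sellers at most $3\delta_2=\lambda$ in total. Also, $\delta_kQ_k(0)\geq w\varphi_k(1)$ gives $(1+\lambda)L_{s_i}\geq g(0)+wb_i(1,\dots,1)>0$.

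For $u\in[0,1]^r$, let $z(u)$ be the state in which $A_{ik}$ has price $Q_k(\Theta(u_i))$, the transmitter $t_{ik}$ pays $\lambda$ times this price, and each seller pays the minimum of its liabilities and its total assets. Note that $z(u)$ is nonincreasing in $u$.

\begin{lemma}\label{lem:network}
For every $u\in[0,1]^r$, the state $\Phi(z(u))$ has the same payments as $z(u)$, and in it $A_{ik}$ has price $Q_k(\theta_i')$, where
\begin{equation}\label{eq:response}
\theta_i'=\clip{\Theta(u_i)+\frac{w\,(b_i(u)-u_i)}{Q_1(\Theta(u_i))+Q_2(\Theta(u_i))}} .
\end{equation}
The map $u\mapsto z(u)$ is a bijection from the solutions of the system to the equilibria of the network.
\end{lemma}

\begin{proof}
In any state, a transmitter has shortfall $\lambda$ and a portfolio worth at most $\lambda$, so by (\ref{eq:sale}) it sells everything. Its total assets are $\lambda$ times the price of its asset. Hence $\Phi$ preserves the payments of $z(u)$, and in $z(u)$ each lender of $t_{jk}$ receives the fraction $Q_k(\Theta(u_j))$ of its claim. The shortfall of $s_i$ therefore satisfies
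\begin{align*}
(1+\lambda)S_{s_i}&=g(0)+wc_i+\sum_{j,k}\alpha_{ijk}\delta_k\bigl(Q_k(0)-Q_k(\Theta(u_j))\bigr)\\
&=g(0)+wb_i(u)\\
&=g(\Theta(u_i))+w\,(b_i(u)-u_i).
\end{align*}
Its portfolio value $V_{s_i}$ is the denominator in (\ref{eq:response}), and $g(\Theta(u_i))=(\lambda+\Theta(u_i))V_{s_i}$. Substituting in (\ref{eq:sale}) shows that $s_i$ sells the fraction $\theta_i'$. So $\lambda+\theta_i'$ units of $A_{ik}$ are sold, which proves the first statement.

By (\ref{eq:response}), we have $\theta_i'=\Theta(u_i)$ in exactly three cases: $b_i(u)=u_i$; or $u_i=0$ and $b_i(u)\leq 0$; or $u_i=1$ and $b_i(u)\geq 1$. This is the condition $u_i=\clip{b_i(u)}$. Thus $z(u)$ is an equilibrium if and only if $u$ is a solution. Conversely, every equilibrium equals $z(u)$ for a unique $u$, namely the one for which $\Theta(u_i)$ is the fraction sold by $s_i$.
\end{proof}

\subsection{Arithmetic without subtraction}\label{sec:arithmetic}

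We now treat one variable $x\in[0,1]$ as an input. We add further variables one by one, each with an equation that refers only to $x$ and to earlier variables. Every variable is then a continuous nondecreasing function of $x$. The first one is the \emph{carrier}
\[
v=\frac14+\frac x2\in\Bigl[\frac14,\frac34\Bigr].
\]
A function $y=y(x)$ with $|y|\leq 1/4$ is \emph{represented} if there are two variables that are equal to $v+y$ and $v-y$ for all $x$. The function $y$ itself need not be monotone. Both $v+y$ and $v-y$ lie in $[0,1]$, so the truncation in their equations has no effect. We use three operations, each of which adds a constant number of equations.

\begin{enumerate}[label=(O\arabic*)]
\item \emph{Inputs.} The constant $1/4$ is represented by the pair $(\frac12+\frac x2,\frac x2)$, and the function $(2x-1)/4$ by the pair $(x,\frac12)$.

\item \emph{Linear combinations.} If $y$ and $y'$ are represented and $|\gamma|+|\gamma'|\leq 1$, then we can represent $\gamma y+\gamma'y'$, since
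\[
v\pm(\gamma y+\gamma'y')=|\gamma|\bigl(v\pm\operatorname{sgn}(\gamma)y\bigr)+|\gamma'|\bigl(v\pm\operatorname{sgn}(\gamma')y'\bigr)+(1-|\gamma|-|\gamma'|)\,v .
\]

\item \emph{Approximate squares.} If $y$ is represented, then we can represent
\[
\sigma(y)=\tfrac12\bigl(\varphi_2(v+y)+\varphi_2(v-y)\bigr)-\varphi_2(v).
\]
Indeed, $|\sigma(y)|\leq|y|/2$ because $0<\varphi_2'<1$, and the identity in Lemma~\ref{lem:split} gives
\begin{align*}
v+\sigma(y)&=\tfrac12\bigl(\varphi_2(v+y)+\varphi_2(v-y)\bigr)+\varphi_1(v),\\
v-\sigma(y)&=\tfrac12\bigl(\varphi_1(v+y)+\varphi_1(v-y)\bigr)+\varphi_2(v).
\end{align*}
\end{enumerate}

All weights above are nonnegative, and the carrier is reproduced without any error. Let $\kappa=\kappa(x)=\varphi_2''(v)/2$. On $[0,1]$, the function $\varphi_2''$ is bounded above and bounded away from zero, and $\varphi_2'''$ is bounded. By Taylor's theorem there is an integer $C\geq 1$, depending only on $\lambda$, such that for all $x$ and all $|y|\leq 1/4$,
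\begin{equation}\label{eq:taylor}
0<\kappa\leq C,\qquad |\sigma(y)-\kappa y^2|\leq C\kappa|y|^3,\qquad 0<\sigma(y)\leq Cy^2\ \text{ if }y\neq 0 .
\end{equation}

A \emph{program} of length $N$ is a sequence of polynomials $P_0=1$, $P_1=2x-1$, $P_2,\dots,P_N$, in which each $P_s$ with $s\geq 2$ is given by an instruction
\[
P_s=\gamma P_aP_b+\gamma'P_cP_d,\qquad a,b,c,d<s,\quad\gamma,\gamma'\in\{0,\pm\tfrac12,\pm1,\pm2\},\quad|\gamma|+|\gamma'|\leq 3 .
\]
It is \emph{bounded} if $|P_s|\leq 1$ on $[0,1]$ for all $s$. The next lemma evaluates such a program up to a positive factor. This factor is doubly exponentially small, but it never has to be written down.

\begin{lemma}\label{lem:simulate}
Given a bounded program of length $N$ and an integer $\tau\geq 1$, we can construct, in time polynomial in $N$ and $\tau$, equations that represent a function $y$ with the following property. For every $x\in[0,1]$ there is a number $\rho>0$ such that $|y(x)/\rho-P_N(x)|\leq 2^{-\tau}$.
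\end{lemma}

\begin{proof}
Choose an integer $R=O(N+\tau)$ such that $\rho_1=2^{-R}$ is at most $2^{-\tau}/(6C\cdot 9^N)$. Define
\[
\rho_{s+1}=\kappa\rho_s^2/6,\qquad\epsilon_1=0,\qquad\epsilon_{s+1}=9\epsilon_s+48C\rho_1 .
\]
Then $0<\rho_{s+1}\leq\rho_s$, and $\epsilon_s=6C\rho_1(9^{s-1}-1)\leq 2^{-\tau}$ for $s\leq N$. In stage $s$ we represent functions $y_0,\dots,y_s$ that satisfy $|y_j/\rho_s-P_j|\leq\epsilon_s$ for all $j\leq s$ and all $x$. For stage $1$, we take the two functions from (O1) and halve each of them $R-2$ times using (O2).

Suppose that stage $s<N$ is complete. By (O2) and (O3), for any $a,b\leq s$ we can represent
\[
y_a\circ y_b=\frac12\,\sigma\Bigl(\frac{y_a+y_b}{2}\Bigr)-\frac12\,\sigma\Bigl(\frac{y_a-y_b}{2}\Bigr).
\]
Since $|y_a|,|y_b|\leq 2\rho_s$, the estimate (\ref{eq:taylor}) gives $|y_a\circ y_b-\kappa y_ay_b/2|\leq 8C\kappa\rho_s^3$. We divide by $3\rho_{s+1}=\kappa\rho_s^2/2$ and use $|y_ay_b/\rho_s^2-P_aP_b|\leq 3\epsilon_s$ to obtain
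\[
\Bigl|\frac{y_a\circ y_b}{3\rho_{s+1}}-P_aP_b\Bigr|\leq 3\epsilon_s+16C\rho_s .
\]
Each of $P_0,\dots,P_{s+1}$ has the form $\gamma P_aP_b+\gamma'P_cP_d$ with indices at most $s$ and $|\gamma|+|\gamma'|\leq 3$; for $j\leq s$ we write $P_j=P_jP_0$. For each of them, we use (O2) to represent
\[
\frac{\gamma}{3}\,(y_a\circ y_b)+\frac{\gamma'}{3}\,(y_c\circ y_d).
\]
After division by $\rho_{s+1}$, this differs from the desired polynomial by at most $3(3\epsilon_s+16C\rho_s)\leq\epsilon_{s+1}$, which completes stage $s+1$. The function $y_N$ of stage $N$ is as required, and we have used $O(N^2+R)$ equations.
\end{proof}

\begin{lemma}\label{lem:sat}
Given a \textsc{3Sat} formula with $2^\mu$ clauses, we can construct in polynomial time a bounded program whose last polynomial $P$ has the following properties.
\begin{enumerate}[label=\emph{\alph*})]
\item If the formula is unsatisfiable, then $P(x)\geq 2^{-\mu-6}$ for all $x\in[0,1]$.
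\item If the formula is satisfiable, then $P(x^*)\leq-2^{-\mu-6}$ for some $x^*\in[0,1/2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_\nu$ be the variables of the formula and let $\beta=\mu+4$. Let $\Gamma$ be the $\beta$-fold composition of $\xi\mapsto 2\xi^2-1$. It is an even polynomial with $\Gamma(\cos\omega)=\cos(2^\beta\omega)$. Set $\xi_0=2x-1$ and $\xi_j=\Gamma(\xi_{j-1})$ for $j=1,\dots,\nu$.

Give the literal $X_j$ the \emph{penalty} $(1-\xi_j)/2$ and the literal $\neg X_j$ the penalty $(1+\xi_j)/2$. The penalty of a clause is the product of the penalties of its three literals. Let $W$ be the average penalty of the clauses, and let $P=(W-2^{-\mu-4})/2$. We can compute $P$ by products, averages of two terms, halvings, sign changes and the map $\xi\mapsto 2\xi^2-1$. Each of these is a valid instruction and keeps values in $[-1,1]$.

Suppose that the formula is unsatisfiable, and fix $x$. Set $X_j$ to true exactly when $\xi_j>0$. Some clause is violated, and each of its literals has penalty at least $1/2$. All penalties are nonnegative, so $W\geq 2^{-\mu-3}$ and $P\geq 2^{-\mu-5}$.

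Now fix a satisfying assignment, and let $I=[\cos(\pi/2^\beta),1]$. The polynomial $\Gamma$ maps each of $I$ and $-I$ onto $[-1,1]$. Going backwards from $j=\nu$ to $j=0$, we can therefore choose values with $\xi_j=\Gamma(\xi_{j-1})$ such that $\xi_j\in I$ if $X_j$ is true, $\xi_j\in-I$ if $X_j$ is false, and $\xi_0\in-I$. Let $x^*=(1+\xi_0)/2\leq 1/2$. At $x^*$, every true literal has penalty at most $\sin^2(\pi/2^{\beta+1})\leq 4^{1-\beta}\leq 2^{-\mu-5}$, and every penalty is at most $1$. Hence $W\leq 2^{-\mu-5}$ and $P\leq-2^{-\mu-6}$.
\end{proof}

\subsection{Hardness of the greatest equilibrium}\label{sec:hardness}

We are now ready to prove our main result.

\begin{theorem}\label{thm:main}
Fix rational numbers $\lambda>0$ and $\epsilon\in(0,1)$. Given a financial network and an asset $A$, it is \emph{\NP}-hard to distinguish between the following two cases.
\begin{enumerate}[label=\emph{\alph*})]
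\item The network has several equilibria, and $A$ has price $1$ in the greatest one.
\item The network has a unique equilibrium, and $A$ has price less than $\epsilon$ in it.
\end{enumerate}
This holds even if every bank has cap $\lambda$ and holds at most two assets, every asset is held by at most two banks, and all numbers in the input belong to a finite set that depends only on $\lambda$ and $\epsilon$.
\end{theorem}

\begin{proof}
We reduce from \textsc{3Sat}. By repeating clauses, we may assume that their number is $2^\mu$. Apply Lemma~\ref{lem:sat}, and then Lemma~\ref{lem:simulate} with $\tau=\mu+7$. We obtain a represented function $y$ such that $y>0$ on $[0,1]$ if the formula is unsatisfiable, and $y(x^*)<0$ for some $x^*\leq 1/2$ if it is satisfiable.
\medskip

\textbf{Closing the loop.} We give $x$ an equation of its own, which reads the variable $v+y$, and we add a \emph{trigger} variable $u_*$:
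\[
x=\clip{2(v+y)-\tfrac12},\qquad u_*=\clip{2x-1}.
\]
The result is a monotone system. All other variables are determined by $x$, and $2v-\frac12=x$. So the solutions correspond to the points $x\in[0,1]$ with
\begin{equation}\label{eq:loop}
x=\clip{x+2y(x)} .
\end{equation}
If the formula is unsatisfiable, the only solution is $x=1$, and it has $u_*=1$. If the formula is satisfiable, the right-hand side of (\ref{eq:loop}) is at least $x$ at $0$ and at most $x$ at $x^*$. By continuity there is a solution with $x\leq 1/2$, and it has $u_*=0$.

To make the system admissible, consider a variable $u$ that is read by $\ell$ equations. We add copies with the equations $u^{(1)}=\clip{u}$ and $u^{(j)}=\clip{u^{(j-1)}}$ for $j=2,\dots,\ell$, and we let the $j$-th of those equations read $u^{(j)}$ in place of $u$. This does not change the solutions. Every weight is at most $2$, and each copy is read by one original equation and by at most one further copy, so $\sum_i\alpha_{ijk}\leq 3$. The only negative constants are those in the equations of $x$ and $u_*$, and there $b_i(1,\dots,1)$ equals $3/2$ and $1$. Let $r$ be the final number of variables, and build the network of Lemma~\ref{lem:network}, which has $3r+1$ banks.
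\medskip

\textbf{Amplifying the outcome.} Let $K$ be an integer larger than both $(1+\lambda)^2/\lambda$ and $1/\epsilon$. We add an asset $A$ of depth $1$ and a bank $B$ that holds $K$ units of it. No equation reads $u_*$, so the first transmitter of $u_*$ owes its entire debt $\lambda$ to the sink. We make $B$ the lender of this debt, and we let $B$ owe the sink
\[
L_B=\lambda Q_1(0)+\frac{\lambda K}{1+\lambda}.
\]
The equilibrium conditions for the rest of the network are unaffected.

In an equilibrium, $B$ receives $\lambda Q_1(\Theta(u_*))$. Hence $(1+\lambda)S_B\geq\lambda K$, with equality exactly when $u_*=0$. If $B$ sells a fraction $\theta$, then $V_B=K/(1+K\theta)$, and (\ref{eq:sale}) reads
\[
\theta=\clip{\frac{(1+\lambda)S_B}{K}\,(1+K\theta)-\lambda}.
\]
Note that $\lambda K>1$. If $u_*=0$, this equation is $\theta=\clip{\lambda K\theta}$, which has the two solutions $0$ and $1$. If $u_*>0$, the expression in brackets exceeds $\lambda K\theta\geq\theta$, and the only solution is $\theta=1$.

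So, if the formula is satisfiable, there are at least two equilibria, and in one of them $A$ has price $1$. The same price then holds in the greatest equilibrium, where $B$ pays $L_B$ in full. If the formula is unsatisfiable, the equilibrium is unique and $A$ has price $1/(1+K)<\epsilon$. In that case $a_B<\lambda+1<L_B$, so $B$ is in default.

Finally, each equation reads at most three variables, each variable is read by at most two equations, and the weights and constants come from a fixed finite set. All numbers in the network therefore come from a finite set determined by $\lambda$ and $K$.
\end{proof}

The same construction rules out approximations of the usual measures of systemic loss. We say that a number is approximated within a factor $\rho$ if the output lies between that number and $\rho$ times that number.

\begin{theorem}\label{thm:consequences}
Fix a rational $\lambda>0$, an integer $c\geq 1$ and $\epsilon\in(0,1)$. The following hold for networks of $n$ banks, each of which has cap $\lambda$ and holds at most two assets.
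\begin{enumerate}[label=\emph{\alph*})]
\item Deciding whether the equilibrium is unique is \emph{\coNP}-hard.
\item Approximating the sum of payments in the greatest equilibrium within a factor $2^{n^c}$ is \emph{\NP}-hard.
\item Approximating the number of defaults in the greatest equilibrium within a factor $n^{1-\epsilon}$ is \emph{\NP}-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim is immediate from Theorem~\ref{thm:main}. For the other two we adjust the network in its proof.
\medskip

\textbf{The sum of payments.} The network has $n=3r+2$ banks, whatever the value of $K$. The liabilities of the banks other than $B$ are bounded by a constant that depends only on $\lambda$. If the formula is unsatisfiable, $B$ pays less than $\lambda+1$, so the payments sum to at most $C'n$ for a constant $C'$ independent of $K$. If it is satisfiable, they sum to at least $\lambda K/(1+\lambda)$. It suffices to take $K>2^{n^c}C'n(1+\lambda)/\lambda$, which needs polynomially many bits.
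\medskip

\textbf{The number of defaults.} Insert a path of $M=(7r)^{\lceil 1/\epsilon\rceil}$ banks without holdings between $B$ and the sink, with liability $L_B$ on every edge. If the formula is satisfiable, $B$ and the new banks pay in full, and at most $3r$ banks default. Otherwise all $M$ new banks default. Since $n\leq 2M$ and $M^\epsilon\geq 7r$, we have $3r\cdot n^{1-\epsilon}\leq 6rM^{1-\epsilon}<M$.
\end{proof}

\subsection{The length of the cascade}\label{sec:slow}

In practice, the greatest equilibrium is often estimated by running the cascade until it appears to have settled. Our last result shows, without any complexity assumption, that this can fail badly.

\begin{theorem}\label{thm:slow}
Fix rational numbers $\lambda>0$ and $\epsilon\in(0,1)$. For infinitely many $n$, there is a network of $n$ banks that satisfies the restrictions of Theorem~\ref{thm:main} and has the following property. Some asset $A$ has price less than $\epsilon$ in the unique equilibrium, but price $1$ in $\Phi^t(\bar z)$ for all $t\leq 2^{2^{\Omega(n)}}$.
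\end{theorem}

\begin{proof}
Use (O1) and (O2) to represent a positive constant $y_0\leq 1/(2C)$. Then use (O3) to represent $y_{j+1}=\sigma(y_j)$ for $j=0,\dots,N-1$. By (\ref{eq:taylor}) we have $0<Cy_{j+1}\leq(Cy_j)^2$, so $y=y_N$ satisfies $0<y\leq 2^{-2^N}$ on $[0,1]$. Complete the network from this $y$ as in the proof of Theorem~\ref{thm:main}. It has $n=\Theta(N)$ banks. As $y>0$, its equilibrium is unique and $A$ has price less than $\epsilon$ in it.

For $x\in[0,1/2]$, let $u(x)$ be the vector in which all variables other than $x$ are computed from $x$ by their equations; in particular, $u_*=0$. Let $Z(x)$ be the state $z(u(x))$, extended by price $1$ for $A$ and payment $L_B$ for $B$. This state is nonincreasing in $x$, and $B$ sells nothing in it.

By Lemma~\ref{lem:network}, the state $\Phi(Z(x))$ differs from $Z(x)$ only in the prices of the two assets of the variable $x$. These become $Q_1(\theta')$ and $Q_2(\theta')$, where, by (\ref{eq:response}),
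\[
\theta'\leq\Theta(x)+\frac{2w\,y(x)}{Q_1(1)+Q_2(1)} .
\]
The derivative of $\Theta$ is bounded away from zero. Hence there is a constant $C''$, depending only on $\lambda$, such that for $\eta=C''2^{-2^N}$ we have $\theta'\leq\Theta(x+\eta)$ whenever $x+\eta\leq 1/2$. For such $x$, it follows that $\Phi(Z(x))\geq Z(x+\eta)$. Since $\bar z\geq Z(0)$ and $\Phi$ is nondecreasing, induction gives $\Phi^t(\bar z)\geq Z(t\eta)$ for all $t\leq 1/(2\eta)$. In all these rounds, $A$ has price $1$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We studied the computation of the greatest equilibrium in financial networks with leverage caps and fire sales. For price impact that is linear in the proceeds, the problem is solvable in polynomial time if each bank holds one illiquid asset, and it is \NP-hard to approximate if banks hold two. Unless $\textbf{P}=\NP$, the inner fixed-point problems of the fictitious default algorithm thus cannot all be solved exactly in polynomial time, and no polynomial-time test characterizes the networks with a unique equilibrium.

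Several questions remain. Our hard instances are finely tuned, since their outcome is decided by a doubly exponentially small quantity. We make no claim about the complexity of the problem when the input may be perturbed, and it would be interesting to know whether a perturbation of size $\epsilon$ allows a running time polynomial in $\log(1/\epsilon)$. The reduction also relies on the exact identity in Lemma~\ref{lem:split}, so it does not cover other forms of price impact, such as the exponential one. Finally, whether a price in the greatest equilibrium reaches a given value can be expressed in the existential theory of the reals, and we do not know whether this question belongs to \NP.

\begin{thebibliography}{99}

\bibitem[Amini et~al.(2016)]{AFM16}
H.~Amini, D.~Filipovi\'c, and A.~Minca.
Uniqueness of equilibrium in a payment system with liquidation costs.
\emph{Operations Research Letters}, 44(1):1--5, 2016.

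\bibitem[Bertschinger et~al.(2023)]{BHKLSW23}
N.~Bertschinger, M.~Hoefer, S.~Krogmann, P.~Lenzner, S.~Schuldenzucker, and L.~Wilhelmi.
Equilibria and convergence in fire sale games.
In \emph{Proceedings of AAMAS}, 2023. arXiv:2206.14429.

\bibitem[Besting et~al.(2026)]{BHH26}
L.~Besting, M.~Hoefer, and L.~Huth.
Computing Tarski fixed points in financial networks.
arXiv:2602.16387, 2026.

\bibitem[Bichuch and Feinstein(2019)]{BF19}
M.~Bichuch and Z.~Feinstein.
Optimization of fire sales and borrowing in systemic risk.
\emph{SIAM Journal on Financial Mathematics}, 10(1):68--88, 2019.

\bibitem[Chen et~al.(2016)]{CLY16}
N.~Chen, X.~Liu, and D.~D. Yao.
An optimization view of financial systemic risk modeling: Network effect and market liquidity effect.
\emph{Operations Research}, 64(5):1089--1108, 2016.

\bibitem[Cifuentes et~al.(2005)]{CFS05}
R.~Cifuentes, G.~Ferrucci, and H.~S. Shin.
Liquidity risk and contagion.
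\emph{Journal of the European Economic Association}, 3(2--3):556--566, 2005.

\bibitem[Eisenberg and Noe(2001)]{EN01}
L.~Eisenberg and T.~H. Noe.
Systemic risk in financial systems.
\emph{Management Science}, 47(2):236--249, 2001.

\bibitem[Etessami et~al.(2020)]{EPRY20}
K.~Etessami, C.~H. Papadimitriou, A.~Rubinstein, and M.~Yannakakis.
Tarski's theorem, supermodular games, and the complexity of equilibria.
In \emph{Proceedings of ITCS}, 2020. arXiv:1909.03210.

\bibitem[Etessami and Yannakakis(2009)]{EY09}
K.~Etessami and M.~Yannakakis.
Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations.
\emph{Journal of the ACM}, 56(1), 2009.

\bibitem[Feinstein(2017)]{F17}
Z.~Feinstein.
Financial contagion and asset liquidation strategies.
\emph{Operations Research Letters}, 45(2):109--114, 2017. arXiv:1506.00937.

\bibitem[Feinstein and El-Masri(2017)]{FE17}
Z.~Feinstein and F.~El-Masri.
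The effects of leverage requirements and fire sales on financial contagion via asset liquidation strategies in financial networks.
\emph{Statistics \& Risk Modeling}, 34(3--4):113--139, 2017. arXiv:1507.01847.

\bibitem[Greenwood et~al.(2015)]{GLT15}
R.~Greenwood, A.~Landier, and D.~Thesmar.
Vulnerable banks.
\emph{Journal of Financial Economics}, 115(3):471--485, 2015.

\bibitem[Hemenway and Khanna(2016)]{HK16}
B.~Hemenway and S.~Khanna.
Sensitivity and computational complexity in financial networks.
\emph{Algorithmic Finance}, 5(3--4):95--110, 2016.

\bibitem[Papp and Wattenhofer(2020)]{PW20}
P.~A. Papp and R.~Wattenhofer.
Default ambiguity: Finding the best solution to the clearing problem.
arXiv:2002.07741, 2020.

\bibitem[Perrucci and Sabia(2007)]{PS07}
D.~Perrucci and J.~Sabia.
Real roots of univariate polynomials and straight line programs.
\emph{Journal of Discrete Algorithms}, 5(3):471--478, 2007.

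\bibitem[Plaisted(1984)]{P84}
D.~A. Plaisted.
New NP-hard and NP-complete polynomial and integer divisibility problems.
\emph{Theoretical Computer Science}, 31:125--138, 1984.

\bibitem[Rogers and Veraart(2013)]{RV13}
L.~C.~G. Rogers and L.~A.~M. Veraart.
Failure and rescue in an interbank network.
\emph{Management Science}, 59(4):882--898, 2013.

\bibitem[Schuldenzucker et~al.(2017)]{SSB17}
S.~Schuldenzucker, S.~Seuken, and S.~Battiston.
The computational complexity of financial networks with credit default swaps.
arXiv:1710.01578, 2017.

\end{thebibliography}

\end{document}
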